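\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Weak convergence rates for spatial spectral Galerkin approximations of stochastic wave equations with Lipschitz continuous coefficients}
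\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spatial spectral Galerkin approximations of the semilinear stochastic wave equation on an interval, driven by multiplicative space-time white noise. Earlier proofs of the weak rate $1-$, which is twice the strong rate, need a smooth drift and an affine diffusion coefficient. We show that the weak error with $N$ modes is $O(N^{-1}(\log N)^6)$ for all globally Lipschitz continuous drift and diffusion coefficients. The diffusion coefficient may vanish, and the test function may depend on the whole trajectory. For test functions with an $\alpha$-H\"older continuous derivative, $\alpha<1$, we obtain the exact order $N^{-(1+\alpha)/2}$. Matching lower bounds, up to the logarithm, hold for every equation in which the noise is active. The proof avoids the Kolmogorov equation. It combines an adapted rotation of the noise with a multiscale quadrature estimate for Lipschitz functions of the solution.
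\end{abstract}

\tableofcontents

\section{Introduction}

An approximation of a stochastic evolution equation can be judged by its strong error, which compares trajectories, or by its weak error, which compares laws. The analysis of the strong error typically needs only Lipschitz continuous coefficients. The weak rate is often twice the strong rate, but the usual proofs of this fact differentiate the solution of the Kolmogorov equation twice and therefore need much smoother coefficients. In this work we show that the additional smoothness is unnecessary for the one-dimensional stochastic wave equation with space-time white noise.

Weak rates for spectral Galerkin approximations of wave equations with multiplicative noise were established by Jacobe de Naurois, Jentzen \& Welti~\cite{JJW}. Their Theorem~1.1 assumes that the second derivatives of the drift and of the diffusion operator are bounded with respect to the norm of the state space. For white noise on an interval it gives the rate $1-$ when the drift has two bounded Lipschitz continuous derivatives and the diffusion coefficient is affine in the unknown. The same authors proved lower bounds for additive noise in~\cite{JJW2}. Cox, Jentzen \& Lindner~\cite{CJL} and Harms \& M\"uller~\cite{HM} obtained the rate $1-$ for discretizations of time and of the noise, again in the affine case, and Table~1 in~\cite{HM} lists the non-affine case as open. Smooth non-affine coefficients have been treated for parabolic equations (see, e.g., \cite{HJK,BD}) and for time discretizations of wave equations with trace class noise (see~\cite{CJLS}). Test functions of the trajectory were studied for additive noise by Br\'ehier, Hairer \& Stuart~\cite{BHS}, and the role of the regularity of the test function in the parabolic case by Br\'ehier~\cite{Br}. We know of no earlier result that improves on the strong rate $1/2$ in the setting below for merely Lipschitz continuous coefficients.

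Our main result concerns the following setting. Let $T\in(0,\infty)$, $L\in[1,\infty)$, $H=L^2(0,1)$, and $e_k=\sqrt2\sin(k\pi\,\cdot)$, $k\in\N$. Let $A$ be the Dirichlet Laplacian and let $H_r$, $r\in\R$, be the spaces with norms $\|v\|_{H_r}^2=\sum_k(k\pi)^{4r}\langle v,e_k\rangle^2$. As in~\cite{JJW}, let $\bH_r=H_{r/2}\times H_{r/2-1/2}$ and $\bA(v,w)=(w,Av)$. Let $P_N$ be the projection onto the span of $e_1,\dots,e_N$, let $P_\infty=\mathrm{id}$, and let $\bP_N(v,w)=(P_Nv,P_Nw)$. Let $f,b\colon[0,1]\times\R\to\R$ be Borel functions such that for all $x,x',y,y'$
\begin{equation}\label{eq:coef}
\begin{gathered}
|f(x,0)|+|b(x,0)|\le L,\qquad |b(x,y)-b(x',y)|\le L(1+|y|)|x-x'|^{1/2},\\
|f(x,y)-f(x,y')|+|b(x,y)-b(x,y')|\le L|y-y'|,
\end{gathered}
\end{equation}
and put $\bF(v,w)=(0,f(\cdot,v))$ and $\bB(v,w)h=(0,b(\cdot,v)h)$. Let $W$ be an $\mathrm{id}_H$-cylindrical Wiener process with respect to a normal filtration $(\mathcal F_t)_{t\in[0,T]}$, and let $\xi\in L^2(\P|_{\mathcal F_0};\bH_1)$. For $N\in\N\cup\{\infty\}$ let $X^N$ be the unique adapted process with paths in $\cC_0$, where $\cC_r=C([0,T];\bH_r)$, which satisfies
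\begin{equation}\label{eq:gal}
X^N_t=e^{\bA t}\bP_N\xi+\int_0^te^{\bA(t-s)}\bP_N\bF(X^N_s)\ud s+\int_0^te^{\bA(t-s)}\bP_N\bB(X^N_s)\ud W_s .
\end{equation}
The first component $u$ of $X^\infty$ is the mild solution of $\ddot u=\partial_x^2u+f(x,u)+b(x,u)\dot W$ with Dirichlet boundary conditions. For $\alpha\in(0,1]$ and Fr\'echet differentiable $\phi\colon\cC_0\to\R$ put
\[
\|\phi\|_{1,\alpha}=\sup_{\mathbf x}\|\phi'(\mathbf x)\|+\sup_{\mathbf x\ne\mathbf y}\frac{\|\phi'(\mathbf x)-\phi'(\mathbf y)\|}{\|\mathbf x-\mathbf y\|_{\cC_0}^\alpha}.
\]
Finally, write $\mathcal E_N(\phi)=|\E[\phi(X^\infty)]-\E[\phi(X^N)]|$.

\begin{theorem}\label{thm:main}
Assume the above setting. There is a constant $C$, depending only on $T$ and $L$, such that the following statements hold with $K=C(1+\E\|\xi\|_{\bH_1}^2)$.
\begin{itemize}
\item[(i)] For all integers $N\ge2$, all $\alpha\in(0,1]$, and all $\phi$ with $\|\phi\|_{1,\alpha}<\infty$,
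\[
\mathcal E_N(\phi)\le K\|\phi\|_{1,\alpha}\Bigl(N^{-(1+\alpha)/2}+\frac{(\log N)^6}{N}\Bigr).
\]
\item[(ii)] For all integers $N\ge2$ and all $1$-Lipschitz functions $\phi\colon\cC_{-1/2}\to\R$,
\[
\mathcal E_N(\phi)\le K\,\frac{(\log N)^6}{N}.
\]
\item[(iii)] If $\E\int_0^T\|b(\cdot,u_s)\|_H^2\ud s>0$, then for every $\alpha\in(0,1]$
\[
\liminf_{N\to\infty}N^{(1+\alpha)/2}\sup_{\|\phi\|_{1,\alpha}\le1}\mathcal E_N(\phi)>0,\qquad
\liminf_{N\to\infty}N\sup_{\phi\text{ as in (ii)}}\mathcal E_N(\phi)>0 .
\]
\end{itemize}
\end{theorem}

Item~(i) with $\alpha=1$ covers the test functions $\varphi(X_T)$, $\varphi\in C^2_{\mathrm b}(\bH_0,\R)$, of~\cite{JJW}. For the hyperbolic Anderson model $b(x,y)=y$ it replaces the bound $N^{\eps-1}$ obtained there by $N^{-1}(\log N)^6$. The same bound now holds for $b(x,y)=\sin y$, $|y|$, or $\max\{y,0\}$, together with any Lipschitz continuous drift. Item~(ii) says that the laws converge with rate $1-$ in the Wasserstein distance of $\cC_{-1/2}$.

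Two limitations should be noted. First, for $\alpha=1$ and in~(ii) the upper and lower bounds differ by a power of $\log N$, and we do not know whether this factor can be removed under~\eqref{eq:coef}. Second, Theorem~\ref{thm:main} concerns coefficients that act pointwise. Some structure of this kind is needed: Proposition~\ref{prop:counter} shows that the abstract Theorem~1.1 of~\cite{JJW} becomes false if its assumptions on second derivatives are simply deleted.

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:coupling}, which couples $\bP_NX^\infty$ and $X^N$ at distance $N^{-1}(\log N)^6$. The two processes have the noise coefficients $b(\cdot,u)$ and, essentially, $b(\cdot,P_Nu)$, which differ by $N^{-1/2}$. After a suitable rotation of the noise, however, only the differences of their $L^2$ norms over dyadic intervals matter (Lemma~\ref{lem:rot}). We show that these differences are of order $N^{-1}$, up to logarithms (Proposition~\ref{prop:quad}). The reason is that the oscillations of $u$ at each frequency average the coefficient like a heat flow, and this supplies the missing derivative. No ellipticity is needed, because the averaging is weak only where the truncation error is small.

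Several ideas in the proof have predecessors. Rotations of the driving noise and dyadic couplings were used for stochastic ordinary differential equations in~\cite{CMT,Da}; see also~\cite{AJK}. Quadrature estimates that exploit the roughness of the solution appear in~\cite{BDG,DGK} for strong errors of parabolic equations with additive noise. We freeze coefficients to exhibit a conditionally Gaussian part as in~\cite{FP}, and we do so in the form of a paraproduct, cf.~\cite{GIP}. The independence of low and high modes of the noise was used for weak errors in~\cite{BHS}. Further sources are named where they are used.

Sections~\ref{sec:not} and~\ref{sec:set} fix the notation and the setting. Section~\ref{sec:pre} contains regularity estimates, a uniform law of large numbers, and the rotation. The quadrature estimate is proved in Section~\ref{sec:quad} and the upper bounds in Section~\ref{sec:rates}. Section~\ref{sec:ex} contains the lower bounds and the counterexample.

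\subsection{Notation}\label{sec:not}

The letter $C$ denotes constants that depend only on $T$ and $L$. For a random variable $Y\ge0$ and a number $a>0$ we write
\[
Y\preceq a\quad\text{if}\quad\|Y\|_{L^p(\P)}\le C_p\,a\ \text{ for every }p\in[1,\infty),
\]
where $C_p$ depends only on $p$, $T$, and $L$. By the inequalities of H\"older and Minkowski, such relations may be added, multiplied, integrated over parameters, and raised to fixed positive powers.

We put $Q_M=\mathrm{id}-P_M$, $\bQ_M=\mathrm{id}-\bP_M$, $\ell_r=\log(2+r)$, and $[z]=\operatorname{dist}(z,2\mathbb Z)$. For a function $\psi$ on $[0,1]$ let $\|\psi\|_\infty$ be its supremum norm and $\omega(\psi,h)=\sup_{|x-x'|\le h}|\psi(x)-\psi(x')|$. Let $\cD_j$ be the set of half-open dyadic intervals of length $2^{-j}$ in $[0,1)$. Functions are identified with multiplication operators, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm of operators from $H$ to $H_{-1/2}$. We write $\cN_v$ for the centred normal law with variance $v\ge0$. The letter $Z$ denotes an auxiliary standard normal variable, $\E_Z$ is the expectation over $Z$ alone, and $\tn{\Psi}^2=\int_0^1\E_Z[\Psi(x,Z)^2]\ud x$. Finally, let $\tau_M=\sum_{k>M}(k\pi)^{-2}$ and $\tau_\infty=0$. For $M\in\N$ and $2M\le M'\le\infty$ we have
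\begin{equation}\label{eq:tau}
\frac1{\pi^2(M+1)}\le\tau_M\le\frac1{\pi^2M},\qquad \tau_M-\tau_{M'}\ge\frac1{4\pi^2M}\ge\frac{\tau_M}4 .
\end{equation}

\subsection{Setting}\label{sec:set}

Assume the setting of Theorem~\ref{thm:main}, and assume in addition that $\xi$ is deterministic with $\|\xi\|_{\bH_1}\le1$. (This restriction is removed in Section~\ref{sec:rates}.) Put $X=X^\infty$, $f_s=f(\cdot,u_s)$, and $b_s=b(\cdot,u_s)$. For a given $M\in\N\cup\{\infty\}$ let $\bar X$ solve~\eqref{eq:gal} with $N=\infty$ and with $W$ replaced by $P_MW$. Define $\bar u$, $\bar f_s$, $\bar b_s$ accordingly. The process $\bar X$ is measurable with respect to the completed $\sigma$-algebra $\cG_M$ generated by $P_MW$.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic properties of the deterministic wave equation}

The operators $e^{\bA t}$, $t\in\R$, form a unitary group on each $\bH_r$ and commute with $\bP_N$. For $z,y\in[0,1]$ let $\Gamma_z(y)=\frac12(\one_{\{y>z\}}-y)$. Then
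\begin{equation}\label{eq:Gamma}
\langle\Gamma_z,e_k\rangle=\frac{\cos(k\pi z)}{\sqrt2\,k\pi},\qquad\text{and hence}\qquad\|Q_M\Gamma_z\|_H^2\le\tau_M .
\end{equation}
When $x\in[0,1]$ and $0\le s\le t$ are understood, we write
\[
x_\pm=[x\pm(t-s)],\qquad\jump{\Psi_z}=\Psi_{x_-}-\Psi_{x_+}
\]
for any expression $\Psi_z$ depending on $z$. Thus $x_\pm$ are the positions at time $s$ of the two reflected characteristics through $(t,x)$. By~\eqref{eq:Gamma} the Green function is
\[
G_{t-s}(x)=\sum_k\frac{\sin(k\pi(t-s))}{k\pi}e_k(x)e_k=\jump{\Gamma_z}.
\]
It is $\pm\frac12$ times the indicator function of an interval. The difference $G_{t-s}(x)-G_{t-s}(x')$ is bounded by $1$ and vanishes outside a set of measure $2|x-x'|$.

Let $P_M(x,y)$ be the kernel of $P_M$. Recall that the partial sums of $\sum e^{\mathrm ik\pi\theta}$ are bounded by $C/[\theta]$, that those of $\sum k^{-1}\sin(k\pi\theta)$ are uniformly bounded, and that $[y+z]\ge|y-z|$ for $y,z\in[0,1]$. Summation by parts therefore gives, for $M<M'\le\infty$,
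\begin{equation}\label{eq:kernels}
\begin{gathered}
|(Q_M\Gamma_z)(y)|\le\frac C{1+M|y-z|},\qquad|P_M(x,y)|\le\frac{CM}{1+M|x-y|},\\
\Bigl|\sum_{M<k\le M'}\frac{\cos(k\pi\theta)}{(k\pi)^2}\Bigr|\le\frac C{M(1+M[\theta])}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:HS}
For $w\in L^1(0,1)$ we have $\|w\|_{H_{-1/2}}^2\le\int_0^1(\int_0^xw)^2\ud x$. For $\beta,\tilde\beta\in H$ and $O\in L(H)$ we have
\[
\|\beta-\tilde\beta O\|_\HS^2\le\int_0^1\bigl\|\beta\one_{[0,x)}-O^*(\tilde\beta\one_{[0,x)})\bigr\|_H^2\ud x .
\]
In particular $\|\beta\|_\HS\le\|\beta\|_H$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:HS}]
Integrate $\langle w,e_k\rangle$ by parts and apply Bessel's inequality for the cosines. For the second claim, apply the first to $w=\beta e_k-\tilde\beta Oe_k$ and sum over $k$.
\end{proof}

\begin{lemma}\label{lem:jackson}
Let $I\subseteq[0,1]$ be an interval, $\beta\in C([0,1])$, and $M\in\N$. Then
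\begin{equation}\label{eq:jack1}
\|Q_M(\one_I\beta)\|_H^2\le\frac CM\sup_I\beta^2+CM\int_0^{1/M}\!\!\int_{\{y\,:\,y,y+h\in I\}}|\beta(y+h)-\beta(y)|^2\ud y\ud h .
\end{equation}
In particular,
\begin{equation}\label{eq:jack2}
\|Q_M(\one_I\beta)\|_H\le CM^{-1/2}\sup_I|\beta|+C|I|^{1/2}\omega(\beta,1/M).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:jackson}]
Let $\psi$ be the odd $2$-periodic extension of $\one_I\beta$. Then
\[
\int_{-1}^1|\psi(y+h)-\psi(y)|^2\ud y=4\sum_k\langle\one_I\beta,e_k\rangle^2(1-\cos(k\pi h)).
\]
For $k>M$ the mean of $1-\cos(k\pi h)$ over $h\in(0,1/M)$ is at least $1-1/\pi$. On the left, the points $y$ within distance $h$ of an endpoint of $I$ or $-I$, modulo $2$, contribute at most $Ch\sup_I\beta^2$. The remaining points give the double integral in~\eqref{eq:jack1}.
\end{proof}

\subsection{Existence, uniqueness, and regularity results}

By Lemma~\ref{lem:HS} the maps $\bF\colon\bH_0\to\bH_0$ and $\bB\colon\bH_0\to L_2(H,\bH_0)$ are Lipschitz continuous. Hence $X^N$ and $\bar X$ exist and are unique, pathwise and in law (see~\cite[Chapter~7]{DZ}). Since $e^{\bA t}$ is a unitary group, the paths are continuous, and the Burkholder--Davis--Gundy (BDG) inequality gives for $p\ge2$ and predictable $a$, $\Psi$
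\begin{equation}\label{eq:bdg}
\begin{split}
&\Bigl\|\sup_{r\le t}\Bigl\|\int_0^re^{\bA(r-s)}\bigl(0,a_s\ud s+\Psi_s\ud W_s\bigr)\Bigr\|_{\bH_0}\Bigr\|_{L^p(\P)}^2\\
&\qquad\le C_p\int_0^t\bigl\|\|a_s\|_{H_{-1/2}}+\|\Psi_s\|_\HS\bigr\|_{L^p(\P)}^2\ud s .
\end{split}
\end{equation}
The next lemma is a standard maximal inequality.

\begin{lemma}\label{lem:max}
Let $t\le T$, and let all integrands below be predictable and $H$-valued.
\begin{itemize}
\item[(i)] If $\int_0^t\|\psi^i_s\|_H^2\ud s\le V^2$ for $i=1,\dots,n$ and $V\preceq a$, then $\max_i|\int_0^t\langle\psi^i_s,\mathrm dW_s\rangle|\preceq a\ell_n^{1/2}$.
\item[(ii)] Suppose that $\int_0^t\|\psi_s(x)-\psi_s(x')\|_H^2\ud s\le V_j^2$ whenever $|x-x'|\le2^{-j}$, $j\ge0$, where $V_j\preceq a_j$ and $\sum_j\sqrt{j+1}\,a_j<\infty$. Then $Y(x)=\int_0^t\langle\psi_s(x),\mathrm dW_s\rangle$ has a continuous version, and $\omega(Y,h)\preceq\sum_{2^{-j}\le2h}\sqrt{j+1}\,a_j$.
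\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Denote the integrals in~(i) by $m_i$, let $\mu=\ell_n^{1/2}/a$, and put $S=\frac1{2n}\sum_{i,\pm}\exp(\pm\mu m_i-\mu^2V^2/2)$. Then $\E S\le1$, so $\log^+S\preceq1$. Moreover, $\max_i|m_i|\le\mu V^2/2+\mu^{-1}(\log(2n)+\log^+S)$, which proves~(i). For~(ii), apply~(i) to the increments of $Y$ over the intervals in $\cD_j$ and use dyadic chaining.
\end{proof}

\begin{lemma}\label{lem:reg}
Assume the setting in Section~\ref{sec:set}. Uniformly in $M\in\N\cup\{\infty\}$, $t\in[0,T]$, $x\ne x'$, and $h\in(0,1]$,
\begin{gather}
\|\bar X\|_{\cC_0}+\|\bar u_t\|_\infty+\|\bar b_t\|_\infty\preceq1,\qquad|\bar b_t(x)-\bar b_t(x')|\preceq|x-x'|^{1/2},\label{eq:reg1}\\
\omega(\bar u_t,h)+\omega(\bar b_t,h)\preceq(h\ell_{1/h})^{1/2}.\label{eq:reg2}
\end{gather}
For $M\in\N$ we also have
\begin{equation}\label{eq:strong}
\|X-\bar X\|_{\cC_0}\preceq M^{-1/2},\qquad\|u_t-\bar u_t\|_\infty\preceq\ell_MM^{-1/2}.
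\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
The bound on $\|\bar X\|_{\cC_0}$ follows from~\eqref{eq:bdg} and Gronwall's lemma. Testing with $e_k$ and using the stochastic Fubini theorem gives
\begin{equation}\label{eq:field}
\bar u_t(x)=u^0_t(x)+\int_0^t\langle G_{t-s}(x),\bar f_s\rangle\ud s+\int_0^t\langle P_M(G_{t-s}(x)\bar b_s),\mathrm dW_s\rangle .
\end{equation}
Here $u^0_t$ is the first component of $e^{\bA t}\xi$, so $\|\partial_xu^0_t\|_H\le1$. Since $G$ is bounded, BDG gives $|\bar u_t(x)|\preceq1$. The bound on the increments of $G$ then gives $|\bar u_t(x)-\bar u_t(x')|\preceq|x-x'|^{1/2}$. Kolmogorov's criterion and~\eqref{eq:coef} now yield~\eqref{eq:reg1}. Lemma~\ref{lem:max}(ii) with $V_j^2=C2^{-j}\int_0^t\|\bar b_s\|_\infty^2\ud s$ yields~\eqref{eq:reg2}.

By Lemma~\ref{lem:HS}, \eqref{eq:jack1}, and~\eqref{eq:reg1},
\[
\|b_sQ_M\|_\HS^2\le\int_0^1\|Q_M(\one_{[0,x)}b_s)\|_H^2\ud x\preceq1/M .
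\]
Since $b_s-\bar b_sP_M=(b_s-\bar b_s)P_M+b_sQ_M$, the first bound in~\eqref{eq:strong} follows from~\eqref{eq:bdg} and Gronwall's lemma. The stochastic integrand of $u_t(x)-\bar u_t(x)$ is
\begin{equation}\label{eq:diff}
P_M\bigl(G_{t-s}(x)(b_s-\bar b_s)\bigr)+Q_M\bigl(G_{t-s}(x)b_s\bigr).
\end{equation}
By~\eqref{eq:jack2} its norm is bounded, for all $x$ simultaneously, by
\[
C\bigl(\|u_s-\bar u_s\|_H+M^{-1/2}\|b_s\|_\infty+\omega(b_s,1/M)\bigr)\preceq(\ell_M/M)^{1/2}.
\]
The drift term is at most $C\|X-\bar X\|_{\cC_0}$. Apply Lemma~\ref{lem:max}(i) at the points $x=i/M$ and use~\eqref{eq:reg2} between them. This proves the second bound in~\eqref{eq:strong}.
\end{proof}

\subsection{A uniform law of large numbers for Gaussian fields}

Let $E\subseteq[0,1]$ be a Borel set and let $\lambda>0$. Let $\mathcal H$ be a separable Hilbert space, and let $E\ni x\mapsto g_x\in\mathcal H$ be a Borel map with
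\begin{equation}\label{eq:corr}
\|g_x\|_{\mathcal H}=1,\qquad\Bigl\|\int_E\psi(x)g_x\ud x\Bigr\|_{\mathcal H}^2\le\lambda\int_E\psi^2\quad\text{for all }\psi\in L^2(E).
\end{equation}
Let $\gamma(x)$, $x\in E$, be a jointly measurable version of an isonormal process on $\mathcal H$ evaluated at $g_x$, and put $\gamma=0$ outside $E$. Call a function $k\colon[0,1]\times\R\to\R$ \emph{admissible} if it is bounded and Borel, and $k(x,\cdot)$ is constant for $x\notin E$. For such $k$ put
\[
D(k)=\int_0^1\bigl(k(x,\gamma(x))-\E_Zk(x,Z)\bigr)\ud x,\qquad V(k)=\|k(\cdot,\gamma)\|_H^2+\tn{k(\cdot,Z)}^2 .
\]
The next lemma combines a continuous form of the Gaussian H\"older inequality of~\cite{CDP} (see also~\cite{LH}) with self-normalization as in~\cite{BT}. We include a short proof in the spirit of~\cite{Le}.

\begin{lemma}\label{lem:exp}
For every admissible $k$ we have $\E\exp\bigl(\lambda^{-1}(D(k)-V(k)/2)\bigr)\le1$.
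\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
We may assume $\gamma=\gamma_1$, where $\gamma_r(x)=\langle g_x,B_r\rangle$ and $B$ is a cylindrical Wiener process on $\mathcal H$. Put $\tilde k=k-k^2/2$ and $U(r,x,y)=\log\E_Z\exp\tilde k(x,y+\sqrt{1-r}\,Z)$. For $r<1$ we have $\partial_rU+\frac12\partial_y^2U=-\frac12(\partial_yU)^2$. It\^o's formula gives
\[
Y_r:=\int_E\bigl(U(r,x,\gamma_r(x))-U(0,x,0)\bigr)\ud x=m_r-\frac12\int_0^r\!\!\int_E(\partial_yU)^2\ud x\ud r',
\]
where $m_r=\int_0^r\langle\int_E\partial_yU\,g_x\ud x,\mathrm dB_{r'}\rangle$. By~\eqref{eq:corr}, $\langle m\rangle_r\le\lambda\int_0^r\int_E(\partial_yU)^2$. Hence $Y_r/\lambda\le m_r/\lambda-\langle m\rangle_r/(2\lambda^2)$, and so $\E e^{Y_r/\lambda}\le1$. As $r\uparrow1$, the bounded martingale $e^{U(r,x,\gamma_r(x))}$ converges to $e^{\tilde k(x,\gamma(x))}$. Therefore
\[
\E\exp\Bigl(\lambda^{-1}\int_E\bigl(\tilde k(x,\gamma(x))-\log\E_Ze^{\tilde k(x,Z)}\bigr)\ud x\Bigr)\le1 .
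\]
Finally, $e^{y-y^2/2}\le1+y+y^2/2$ for all $y\in\R$, so $\log\E_Ze^{\tilde k}\le\E_Zk+\E_Zk^2/2$.
\end{proof}

The following lemma holds for all shifts $\rho$ at once, so $\rho$ may later depend on $\gamma$. Its proof is a chaining argument with brackets, cf.~\cite{Os}. We use only lower brackets, which keeps the bound valid when the norms involved are small.

\begin{lemma}\label{lem:ulln}
Let $n=2^J$ with $J\in\N$, and let $\eta$ be admissible. Let $\beta\colon[0,1]\times\R\to\R$ be Borel and $1$-Lipschitz in the second variable, with $\beta(\cdot,0)$ bounded. For $\rho\in C([0,1])$ put
\begin{gather*}
\Phi(\rho)=\|\beta(\cdot,\rho+\eta(\cdot,\gamma))\|_H,\qquad\bar\Phi(\rho)=\tn{\beta(\cdot,\rho+\eta(\cdot,Z))},\\
d_0=\|\rho\|_\infty+\sup|\eta|,\qquad d_j=\omega(\rho,2^{-j})\quad(1\le j\le J).
\end{gather*}
There is a random variable $\Xi\ge1$ with $\P(\Xi>1+r)\le e^{-r}$ for $r\ge0$ such that almost surely, for all $\rho$,
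\[
|\Phi(\rho)-\bar\Phi(\rho)|\le C\,\Xi\sqrt{\lambda J}\sum_{j=0}^J2^{j/2}\Bigl(d_j+\frac1n\Bigr)+C\Bigl(d_J+\frac1n\Bigr)+2d_0^2 .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ulln}]
We omit the argument $\rho$. If $d_0>1$, then $|\Phi-\bar\Phi|\le2\sup|\eta|\le2d_0^2$. So let $d_0\le1$. Choose $\delta_j,q\in n^{-1}\N$ with
\[
d_j+\tfrac1n\le\delta_j\le d_j+\tfrac2n,\qquad\Phi+\bar\Phi\le q\le\Phi+\bar\Phi+\tfrac1n .
\]
For $j\ge1$ let $\rho_j$ be the function that is constant on each $I\in\cD_j$, with value $\rho(\inf I)$ rounded towards zero to $n^{-1}\mathbb Z$. Then $|\rho-\rho_j|\le\delta_j$. Define
\begin{gather*}
\beta_*(x,y)=|\beta(x,\rho(x)+\eta(x,y))|,\qquad\beta_0(x,y)=(|\beta(x,0)|-\delta_0)^+,\\
\beta_j(x,y)=\bigl(|\beta(x,\rho_j(x)+\eta(x,y))|-\delta_j\bigr)^+\quad(1\le j\le J).
\end{gather*}
Then $\beta_*-2\delta_j\le\beta_j\le\beta_*$ for $0\le j\le J$. Hence $k_j=\beta_j^2-\beta_{j-1}^2$ satisfies $|k_j|\le4(\delta_j+\delta_{j-1})\beta_*$, and so $V(k_j)\le16(\delta_j+\delta_{j-1})^2q^2$. Likewise $0\le\beta_*^2-\beta_J^2\le4\delta_J\beta_*$. Since $D(\beta_0^2)=0$,
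\begin{equation}\label{eq:chain}
|\Phi^2-\bar\Phi^2|=|D(\beta_*^2)|\le\sum_{j=1}^J|D(k_j)|+4\delta_Jq .
\end{equation}

Put $\mu_j=\sqrt{\lambda2^jJ}/((\delta_j+\delta_{j-1})q)$. As $\rho$ varies, $\rho_j$ takes at most $(2n+1)^{2^j}$ values and $\delta_j$ at most $3n$ values. Since $|\Phi+\bar\Phi-2\|\beta(\cdot,0)\|_H|\le2$, the number $q$ lies in a fixed set of at most $4n+3$ values. Thus $\pm\mu_jk_j$ belongs to a deterministic set $\mathcal K_j$ of admissible functions with $\log\#\mathcal K_j\le C2^jJ$. Let
\[
S=\sum_{j=1}^J\frac{2^{-j}}{\#\mathcal K_j}\sum_{k\in\mathcal K_j}\exp\bigl(\lambda^{-1}(D(k)-V(k)/2)\bigr),\qquad\Xi=1+\log^+S .
\]
Lemma~\ref{lem:exp} gives $\E S\le1$, and hence the tail bound for $\Xi$. By the definition of $S$,
\[
\mu_j|D(k_j)|\le\tfrac12\mu_j^2V(k_j)+\lambda\bigl(j+\log\#\mathcal K_j+\log^+S\bigr)\le C\,\Xi\,\lambda2^jJ .
\]
Thus $|D(k_j)|\le C\,\Xi\sqrt{\lambda2^jJ}\,(\delta_j+\delta_{j-1})q$. If $\Phi+\bar\Phi\le1/n$, the claim is trivial. Otherwise $q\le2(\Phi+\bar\Phi)$, and we divide~\eqref{eq:chain} by $\Phi+\bar\Phi$.
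\end{proof}

\subsection{Rotations of white noise}

The next lemma couples two time-changed Brownian motions through L\'evy's midpoint construction. For $\beta,\tilde\beta\in H$ put
\[
\mathfrak d_j(\beta,\tilde\beta)=\Bigl(2^{-j}\sum_{I\in\cD_j}\bigl(\|\beta\one_I\|_H-\|\tilde\beta\one_I\|_H\bigr)^2\Bigr)^{1/2}\le2^{-j/2}\|\beta-\tilde\beta\|_H .
\]

\begin{lemma}\label{lem:rot}
For $\epsilon>0$ and $\beta,\tilde\beta\in H$ there is an orthogonal operator $O=O_\epsilon(\beta,\tilde\beta)$ on $H$ such that
\[
\|\beta-\tilde\beta O\|_\HS\le C\epsilon+C\sum_{j\ge0}\mathfrak d_j(\beta,\tilde\beta).
\]
For every $h\in H$ the maps $(\beta,\tilde\beta)\mapsto Oh$ and $(\beta,\tilde\beta)\mapsto O^*h$ are Borel.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rot}]
Replace $\beta$ by $\beta+\epsilon(\one_{\{\beta\ge0\}}-\one_{\{\beta<0\}})$, and $\tilde\beta$ likewise. This is a Borel operation which changes both sides by at most $C\epsilon$. We may therefore assume that $\beta$ and $\tilde\beta$ vanish nowhere. For a dyadic interval $I$ with left and right halves $I^-$ and $I^+$ put
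\begin{gather*}
a_I=\|\beta\one_I\|_H,\qquad p_I=\beta\one_I/a_I,\qquad(c_I,s_I)=(a_{I^-},a_{I^+})/a_I,\\
q_I=s_Ip_{I^-}-c_Ip_{I^+}.
\end{gather*}
The functions $p_{[0,1)}$ and $q_I$ are orthonormal and span the products of $\beta$ with dyadic step functions. They form a basis, because $\int_I\beta h=0$ for all dyadic $I$ forces $h=0$. Define the same objects for $\tilde\beta$, and let $O$ map $p_{[0,1)}$ to $\tilde p_{[0,1)}$ and each $q_I$ to $\tilde q_I$. The measurability claim is clear from this formula.

Put $\Delta(x)=\beta\one_{[0,x)}-O^*(\tilde\beta\one_{[0,x)})$. Then $\Delta(0)=0$ and $\|\Delta(1)\|_H=\mathfrak d_0$. Let $I=[l,r)$ have midpoint $m$. The identity $\beta\one_{I^-}=c_I^2\beta\one_I+a_{I^-}s_Iq_I$ and its analogue for $\tilde\beta$ give
\begin{gather*}
\Delta(m)=(1-c_I^2)\Delta(l)+c_I^2\Delta(r)+\chi_I,\\
\chi_I=(c_I^2-\tilde c_I^2)\,O^*(\tilde\beta\one_I)+(a_{I^-}s_I-\tilde a_{I^-}\tilde s_I)\,q_I .
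\end{gather*}
Let $\varrho_I$ be the Euclidean distance between $(a_{I^-},a_{I^+})$ and $(\tilde a_{I^-},\tilde a_{I^+})$. These vectors have lengths $a_I$ and $\tilde a_I$, so $\tilde a_I|(c_I,s_I)-(\tilde c_I,\tilde s_I)|\le2\varrho_I$. It follows that $\|\chi_I\|_H\le4\varrho_I+3\varrho_I$.

Since $\|\Delta(m)\|_H\le\max\{\|\Delta(l)\|_H,\|\Delta(r)\|_H\}+7\varrho_I$, induction on the level and the continuity of $\Delta$ give
\[
\|\Delta(x)\|_H\le\mathfrak d_0+7\sum_{j\ge0}\sum_{I\in\cD_j}\varrho_I\one_I(x),\qquad x\in[0,1).
\]
The inner sum has $L^2(0,1)$ norm $\sqrt2\,\mathfrak d_{j+1}$. Lemma~\ref{lem:HS} completes the proof.
\end{proof}

\section{Upper and lower bounds for weak errors}

\subsection{Setting}\label{sec:set2}

Assume the setting in Section~\ref{sec:set} and fix $t\in[0,T]$. Let $g\colon[0,1]\times\R\to\R$ be Borel and $1$-Lipschitz in the second variable, with $|g(\cdot,0)|\le1$. No constant below depends on $t$ or $g$. For $M\in\N\cup\{\infty\}$, $x\in[0,1]$, and $\zeta\in\R$ define
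\begin{gather*}
r_M(x)=\int_0^t\bigl\langle\jump{b_s(z)Q_M\Gamma_z},\mathrm dW_s\bigr\rangle,\qquad v_M=u_t-r_M,\\
\sigma(x)=\frac12\Bigl(\int_0^t\bigl(b_s(x_-)^2+b_s(x_+)^2\bigr)\ud s\Bigr)^{1/2},\qquad\mathcal A_M(\zeta)=\|g(\cdot,v_M+\zeta\sigma)\|_H^2 .
\end{gather*}
Thus $r_M$ is the high frequency part of $u_t$ with the coefficient frozen along the characteristics, and $v_\infty=u_t$.

\subsection{A quadrature estimate for Lipschitz continuous functions}\label{sec:quad}

\begin{lemma}\label{lem:rho}
Assume the setting in Section~\ref{sec:set2} and let $M\in\N$. Then
\begin{itemize}
\item[(i)] $\|v_M-P_Mu_t\|_H\preceq\ell_M^{1/2}/M$,
\item[(ii)] the function $\rho=v_M-\bar u_t$ has a continuous version with $\rho(0)=0$, and $\omega(\rho,h)\preceq\ell_M^{3/2}(h/M)^{1/2}$ for $h\in[1/(2M),1]$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
We have $v_M-P_Mu_t=Q_Mu_t-r_M$. The contributions of $\xi$ and $f$ to $Q_Mu_t$ have norm at most $(\pi M)^{-1}(1+\int_0^t\|f_s\|_H\ud s)\preceq1/M$. What remains, evaluated at $x$, is the stochastic integral of $\jump{(b_s-b_s(z))Q_M\Gamma_z}$. By~\eqref{eq:kernels} and~\eqref{eq:reg1},
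\[
\|(b_s-b_s(z))Q_M\Gamma_z\|_H^2\preceq\int_0^1\frac{|y-z|}{(1+M|y-z|)^2}\ud y\le\frac{C\ell_M}{M^2}.
\]
BDG and Minkowski's inequality give~(i).

By~\eqref{eq:field} and~\eqref{eq:diff},
\[
\rho(x)=\int_0^t\langle G_{t-s}(x),f_s-\bar f_s\rangle\ud s+\int_0^t\bigl\langle P_M(G_{t-s}(x)(b_s-\bar b_s))+\jump{R_z},\mathrm dW_s\bigr\rangle,
\]
where $R_z=Q_M(\Gamma_z(b_s-b_s(z)))$. For $x=0$ we have $x_-=x_+$, so $\rho(0)=0$. By~\eqref{eq:strong}, the first integral has modulus of continuity $\preceq h\ell_MM^{-1/2}$. For $z<z'$,
\[
R_z-R_{z'}=\tfrac12Q_M\bigl(\one_{(z,z']}(b_s-b_s(z))\bigr)+(b_s(z')-b_s(z))\,Q_M\Gamma_{z'} .
\]
We apply~\eqref{eq:jack2} and~\eqref{eq:Gamma} to this identity. For every $h\in(0,1]$ and all $|x-x'|\le h$, the stochastic integrands at $x$ and $x'$ then differ in norm by at most
\[
C\bigl(h^{1/2}\|u_s-\bar u_s\|_\infty+M^{-1/2}\omega(b_s,h)+h^{1/2}\omega(b_s,1/M)\bigr)\preceq(h/M)^{1/2}\bigl(\ell_M+\ell_{1/h}^{1/2}\bigr).
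\]
Lemma~\ref{lem:max}(ii) gives $\omega(\rho,h)\preceq(h/M)^{1/2}\ell_{1/h}^{1/2}(\ell_M+\ell_{1/h}^{1/2})$, which implies~(ii).
\end{proof}

The next lemma says that adding the frequencies between $M$ and $M'$ acts on $\mathcal A_M$ like the heat semigroup in the variable $\zeta$.

\begin{lemma}\label{lem:step}
Assume the setting in Section~\ref{sec:set2}. For $M\in\N$, $2M\le M'\le\infty$, and $\zeta\in\R$,
\[
\eps_{M,M'}(\zeta):=\bigl|\mathcal A_{M'}(\zeta)^{1/2}-(\mathcal A_M*\cN_{\tau_M-\tau_{M'}})(\zeta)^{1/2}\bigr|\preceq\ell_M^3\bigl(M^{-1}+|\zeta|M^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Put $\delta=\tau_M-\tau_{M'}$ and $\Pi=P_{M'}-P_M$. Define $\bar\sigma$ like $\sigma$, with $\bar b$ in place of $b$, and let
\[
\psi_s(x)=\jump{\bar b_s(z)\Pi\Gamma_z},\qquad w(x)=\int_0^t\langle\psi_s(x),\mathrm dW_s\rangle .
\]
By~\eqref{eq:strong}, \eqref{eq:Gamma}, and BDG,
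\begin{equation}\label{eq:freeze}
\|\sigma-\bar\sigma\|_H\preceq\ell_MM^{-1/2},\qquad\|r_M-r_{M'}-w\|_H\preceq\ell_M/M .
\end{equation}
The integrand $\psi(x)$ is $\cG_M$-measurable and takes values in $Q_MH$, and $Q_MW$ is independent of $\cG_M$. Conditionally on $\cG_M$, the field $w$ is therefore an isonormal process on $\mathcal H=L^2([0,t];Q_MH)$ evaluated at $\psi(x)$. Its conditional standard deviation $\kappa(x)=\|\psi(x)\|_{\mathcal H}$ satisfies $\|\kappa\|_\infty\preceq M^{-1/2}$.

\emph{Step 1: the variance of $w$.} Let $c(y)=\sum_{M<k\le M'}(k\pi)^{-2}\cos(k\pi y)$, so that $c(0)=\delta$. By~\eqref{eq:Gamma},
\[
\langle\Pi\Gamma_{[z]},\Pi\Gamma_{[z']}\rangle=\tfrac14\bigl(c(z-z')+c(z+z')\bigr),\qquad z,z'\in\R .
\]
With $\theta=\sqrt\delta\,\bar\sigma$ this gives
\[
|\kappa(x)^2-\theta(x)^2|\le C\int_0^t\|\bar b_s\|_\infty^2\Bigl(|c(2x)|+|c(2(t-s))|+\sum_\pm|c(2x\pm2(t-s))|\Bigr)\ud s .
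\]
By~\eqref{eq:kernels}, the integral of $|c|$ over a period is at most $C\ell_M/M^2$. Hence
\begin{equation}\label{eq:var}
\|\kappa-\theta\|_H^2\le\int_0^1|\kappa^2-\theta^2|\ud x\preceq\ell_M/M^2 .
\end{equation}

\emph{Step 2: the correlations of $w$.} The functions $\cos(k\pi\,\cdot)$, $k\in\N$, are orthonormal on every interval of length $2$. For $h\in H$, \eqref{eq:Gamma} and Bessel's inequality thus give
\[
\Bigl\|\int_0^1h(x)\bar b_s(x_\pm)\Pi\Gamma_{x_\pm}\ud x\Bigr\|_H^2\le\frac1{2\pi^2M^2}\int_0^1h(x)^2\bar b_s(x_\pm)^2\ud x .
\]
Consequently $\|\int_0^1h(x)\psi(x)\ud x\|_{\mathcal H}^2\le4(\pi M)^{-2}\int_0^1h^2\bar\sigma^2$. Let $E=\{\kappa>\theta/2\}$. On $E$ we have $\bar\sigma^2/\kappa^2\le4/\delta\le16\pi^2M$ by~\eqref{eq:tau}. So $g_x=\psi(x)/\kappa(x)$, $x\in E$, satisfies~\eqref{eq:corr} with $\lambda=64/M$. (Apply the preceding bound on $E\cap\{\kappa>1/i\}$ and let $i\to\infty$.) The corresponding field is $\gamma=\one_Ew/\kappa$.

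\emph{Step 3: truncation.} Put $\eta(x,y)=\one_E(x)\kappa(x)\max\{-\ell_M,\min\{y,\ell_M\}\}$. Outside $E$ we have $\kappa\le\theta\le2|\kappa-\theta|$. Truncating $Z$ at the level $\ell_M$ changes it by $\preceq M^{-1/2}$. Conditioning on $\cG_M$ and using~\eqref{eq:var} and~\eqref{eq:freeze}, we obtain
\begin{equation}\label{eq:trunc}
\|r_M-r_{M'}-\eta(\cdot,\gamma)\|_H+\tn{\sqrt\delta\,\sigma Z-\eta(\cdot,Z)}\preceq\ell_M/M .
\end{equation}

\emph{Step 4: averaging.} With $\rho$ from Lemma~\ref{lem:rho},
\begin{align*}
\mathcal A_{M'}(\zeta)^{1/2}&=\|g(\cdot,\bar u_t+\zeta\sigma+\rho+r_M-r_{M'})\|_H,\\
(\mathcal A_M*\cN_\delta)(\zeta)^{1/2}&=\tn{g(\cdot,\bar u_t+\zeta\sigma+\rho+\sqrt\delta\,\sigma Z)}.
\end{align*}
Put $\beta(x,y)=g(x,\bar u_t(x)+\zeta\bar\sigma(x)+y)$. By~\eqref{eq:freeze} and~\eqref{eq:trunc}, these two numbers differ from $\Phi(\rho)$ and $\bar\Phi(\rho)$ of Lemma~\ref{lem:ulln} by $\preceq\ell_M(M^{-1}+|\zeta|M^{-1/2})$.

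The data $\beta$, $\eta$, $E$, and $(g_x)$ are $\cG_M$-measurable. We apply Lemma~\ref{lem:ulln} conditionally on $\cG_M$, with $M<n=2^J\le2M$, and obtain $\Xi\preceq1$. Lemma~\ref{lem:rho}(ii) and $\sup|\eta|\preceq\ell_MM^{-1/2}$ give $d_j\preceq\ell_M^{3/2}(2^jM)^{-1/2}$ for $0\le j\le J$. Hence
\[
|\Phi(\rho)-\bar\Phi(\rho)|\preceq\Bigl(\frac{\ell_M}M\Bigr)^{1/2}\,\ell_M\,\frac{\ell_M^{3/2}}{M^{1/2}}+\frac{\ell_M^3}M=\frac{2\ell_M^3}M .
\]
This completes the proof.
\end{proof}

\begin{proposition}\label{prop:quad}
Assume the setting in Section~\ref{sec:set2}. For all integers $N\ge2$,
\[
\bigl|\,\|g(\cdot,u_t)\|_H-\|g(\cdot,P_Nu_t)\|_H\bigr|\preceq\ell_N^5/N .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
Put $a=\mathcal A_\infty(0)^{1/2}$ and $\tilde a=\mathcal A_N(0)^{1/2}$. By Lemma~\ref{lem:rho}(i) it suffices to show $|a-\tilde a|\preceq\ell_N^5/N$. Let $M_0=N$ and $M_{i+1}=\lfloor M_i/2\rfloor$, and stop at $M_m=1$. Then $1\le m\le C\ell_N$ and $2M_{i+1}\le M_i\le3M_{i+1}$. Define
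\[
t_i=\tau_{M_i},\qquad\nu_i=\cN_{t_i}-\cN_{t_i-t_0},\qquad D_i=\int\mathcal A_{M_i}\ud\nu_i,\qquad a_i^2=\int\mathcal A_{M_i}\ud\cN_{t_i}.
\]
Then $D_0=a_0^2-\tilde a^2$ and $|a_i-a|=\eps_{M_i,\infty}(0)$. We estimate $D_0$ by passing to coarser scales, on which $\nu_i$ is small.

For $i\ge1$, \eqref{eq:tau} gives $t_0\le\frac34t_i$ and $t_0/t_i\le2M_i/N$. Differentiating the Gaussian density with respect to the variance on $[t_i/4,t_i]$ therefore shows that
\begin{equation}\label{eq:nu}
|\nu_i|(\mathrm d\zeta)\le C\,\frac{M_i}N\Bigl(1+\frac{\zeta^2}{t_i}\Bigr)\cN_{t_i}(\mathrm d\zeta),\qquad i\ge1 .
\end{equation}
For $i=0$ we use $|\nu_0|\le\cN_{t_0}+\cN_0$. For $i<m$ put $\eps_i=\eps_{M_{i+1},M_i}$ and
\[
\hat\eps_i^{\,2}=\eps_i(0)^2+\int\eps_i(\zeta)^2\Bigl(1+\frac{\zeta^2}{t_i}\Bigr)^2\cN_{t_i}(\mathrm d\zeta).
\]
Lemma~\ref{lem:step} gives $\hat\eps_i\preceq\ell_N^3/M_i$ and $|a_i-a|\preceq\ell_N^3/M_i$. Thus
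\[
\Upsilon:=1+a+\|\sigma\|_H+\sum_{i=0}^mM_i|a_i-a|+\sum_{i=0}^{m-1}M_i\hat\eps_i\preceq\ell_N^4 .
\]
The rest of the argument is pathwise.

Since $\nu_{i+1}=\nu_i*\cN_{t_{i+1}-t_i}$, we have
\[
|D_i-D_{i+1}|=\Bigl|\int\bigl(\mathcal A_{M_i}-\mathcal A_{M_{i+1}}*\cN_{t_{i+1}-t_i}\bigr)\ud\nu_i\Bigr|\le\int\eps_i\bigl(2\mathcal A_{M_i}^{1/2}+\eps_i\bigr)\ud|\nu_i| .
\]
The bounds on $|\nu_i|$ and the Cauchy--Schwarz inequality give, for $0\le i<m$,
\begin{equation}\label{eq:incr}
|D_i-D_{i+1}|\le C\,\frac{M_i}N\,\hat\eps_i\,(a_i+\tilde a+\hat\eps_i)\le C\,\frac\Upsilon N\Bigl(a+\tilde a+\frac\Upsilon{M_i}\Bigr).
\end{equation}

Next we bound $D_i$ directly for $i\ge1$. The function $\mathcal A_{M_i}^{1/2}$ is $\|\sigma\|_H$-Lipschitz and $t_i\le1$, so $\mathcal A_{M_i}(\zeta)\le2a_i^2+4\|\sigma\|_H^2(1+\zeta^2/t_i)$. We use this bound on $\{\zeta^2>16t_i\ell_N\}$, and we use $1+\zeta^2/t_i\le17\ell_N$ on the complement. Then~\eqref{eq:nu} gives
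\begin{equation}\label{eq:stop}
|D_i|\le C\,\frac{M_i}N\Bigl(\ell_Na_i^2+\frac{\|\sigma\|_H^2}{N^2}\Bigr)\le C\ell_N\frac{M_i}N\Bigl(a+\frac\Upsilon{M_i}\Bigr)^2 .
\end{equation}

Let $k$ be the smallest index in $\{1,\dots,m\}$ with $\Upsilon/M_k\ge a$. It exists because $\Upsilon/M_m=\Upsilon\ge a$. By minimality, $\Upsilon/M_k\le3(a+\Upsilon/N)$. Apply~\eqref{eq:incr} for $i<k$ and~\eqref{eq:stop} for $i=k$, and use $a\le a_0+\Upsilon/N$. This yields
\[
|a_0^2-\tilde a^2|=|D_0|\le C\ell_N\frac\Upsilon N\Bigl(a_0+\tilde a+\frac\Upsilon N\Bigr).
\]
If $a_0+\tilde a\ge\Upsilon/N$, we divide by $a_0+\tilde a$. Otherwise $|a_0-\tilde a|\le\Upsilon/N$. In both cases $|a_0-\tilde a|\le C\ell_N\Upsilon/N$. Since $|a-a_0|\le\Upsilon/N$, the proof is complete.
\end{proof}

\subsection{Weak convergence rates for the Galerkin approximation}\label{sec:rates}

\begin{theorem}\label{thm:coupling}
Assume the setting in Section~\ref{sec:set}. For every integer $N\ge2$ there is an adapted process $\tilde X^N$ with the law of $X^N$ such that
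\[
\|\bP_NX-\tilde X^N\|_{\cC_0}\preceq\ell_N^6/N .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Put $f^N_s=f(\cdot,P_Nu_s)$ and $b^N_s=b(\cdot,P_Nu_s)$. Proposition~\ref{prop:quad} with $g(x,y)=\one_I(x)b(x,y)/L$ gives $\mathfrak d_j(b_s,b^N_s)\preceq\ell_N^5/N$ for every $j$. We use this for $2^j\le N^2$, and we use $\mathfrak d_j(b_s,b_s^N)\preceq2^{-j/2}$ otherwise. By Lemma~\ref{lem:rot}, the predictable orthogonal operators $O_s=O_{1/N}(b_s,b^N_s)$ satisfy
\begin{equation}\label{eq:defb}
\|b_s-b^N_sO_s\|_\HS\preceq\ell_N^6/N .
\end{equation}
For $h\in H$ we have $4\int_0^xh=\|\one_{[0,x)}(h+1)\|_H^2-\|\one_{[0,x)}(h-1)\|_H^2$. Proposition~\ref{prop:quad} with $g=\one_{[0,x)}(f\pm1)/(L+1)$ therefore gives $|\int_0^x(f_s-f^N_s)|\preceq\ell_N^5/N$. By Lemma~\ref{lem:HS},
\begin{equation}\label{eq:deff}
\|f_s-f^N_s\|_{H_{-1/2}}\preceq\ell_N^5/N .
\end{equation}

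By L\'evy's characterization, $\tilde W_t=\int_0^tO_s\ud W_s$ is an $\mathrm{id}_H$-cylindrical $(\mathcal F_t)$-Wiener process. Let $\tilde X^N$ solve~\eqref{eq:gal} with $\tilde W$ in place of $W$, and let $\tilde u$ be its first component. Then $\tilde X^N$ has the law of $X^N$, and
\[
\bP_NX_t-\tilde X^N_t=\bP_N\int_0^te^{\bA(t-s)}\Bigl(0,\bigl(f_s-f(\cdot,\tilde u_s)\bigr)\ud s+\bigl(b_s-b(\cdot,\tilde u_s)O_s\bigr)\ud W_s\Bigr).
\]
By~\eqref{eq:coef} and Lemma~\ref{lem:HS},
\[
\|f^N_s-f(\cdot,\tilde u_s)\|_{H_{-1/2}}+\|(b^N_s-b(\cdot,\tilde u_s))O_s\|_\HS\le C\|\bP_NX_s-\tilde X^N_s\|_{\bH_0}.
\]
The claim now follows from~\eqref{eq:defb}, \eqref{eq:deff}, \eqref{eq:bdg}, and Gronwall's lemma.
\end{proof}

It remains to compare $X$ with $\bP_NX$.

\begin{lemma}\label{lem:cond}
Assume the setting in Section~\ref{sec:set}, let $N\in\N$, and let $\hat X=\E[X\,|\,\cG_N]$, taken in $\cC_0$. Then
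\[
\|X-\hat X\|_{\cC_0}\preceq N^{-1/2},\qquad\|\bQ_N\hat X\|_{\cC_0}\preceq\ell_N^{1/2}/N,\qquad\|\bQ_NX\|_{\cC_0}\preceq N^{-1/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
With $M=N$ we have $X-\hat X=(X-\bar X)-\E[X-\bar X\,|\,\cG_N]$, so the first bound follows from~\eqref{eq:strong}.

The contributions of $\xi$ and $f$ to $\bQ_NX$ are $\preceq1/N$. In the stochastic convolution we split $\mathrm dW=P_N\ud W+Q_N\ud W$. By the martingale representation theorem for $P_NW$, the integral against $Q_N\ud W$ is orthogonal to $L^2(\P|_{\cG_N})$. It therefore does not contribute to $\hat X$. The other integral has the integrand $Q_Nb_sP_N=Q_N(b_sP_N-P_Nb_s)$. By~\eqref{eq:kernels} and~\eqref{eq:reg1},
\[
\|Q_Nb_sP_N\|_\HS^2\le\frac1{(\pi N)^2}\int_0^1\!\!\int_0^1P_N(x,y)^2\,|b_s(x)-b_s(y)|^2\ud x\ud y\preceq\frac{\ell_N}{N^2}.
\]
Now~\eqref{eq:bdg} and Jensen's inequality give the second bound. The third follows from the first two.
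\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
First assume the setting in Section~\ref{sec:set}, and let $\|\phi\|_{1,\alpha}\le1$. Since $\E[\phi'(\hat X)(X-\hat X)]=0$, Taylor's formula and Lemma~\ref{lem:cond} give
\[
|\E\phi(X)-\E\phi(\hat X)|\le\E\|X-\hat X\|_{\cC_0}^{1+\alpha}\le CN^{-(1+\alpha)/2}.
\]
The same bound holds for $|\E\phi(\bP_NX)-\E\phi(\bP_N\hat X)|$, because $\|\phi\circ\bP_N\|_{1,\alpha}\le1$. As $\phi$ is $1$-Lipschitz, Lemma~\ref{lem:cond} and Theorem~\ref{thm:coupling} give
\[
|\E\phi(\hat X)-\E\phi(\bP_N\hat X)|+|\E\phi(\bP_NX)-\E\phi(\tilde X^N)|\le C\ell_N^6/N .
\]
Adding the four differences proves~(i) in this setting. Item~(ii) follows from
\[
\|X-\tilde X^N\|_{\cC_{-1/2}}\le\|\bP_NX-\tilde X^N\|_{\cC_0}+(\pi N)^{-1/2}\|\bQ_NX\|_{\cC_0}\preceq\ell_N^6/N .
\]

Next let $\xi\in\bH_1$ be deterministic and put $R=\max\{1,\|\xi\|_{\bH_1}\}$. The processes $X^N/R$ solve~\eqref{eq:gal} with initial value $\xi/R$ and coefficients $f(x,Ry)/R$ and $b(x,Ry)/R$. These satisfy~\eqref{eq:coef} with the same $L$. The test function $\phi(R\,\cdot)$ has norm at most $R^2$ times that of $\phi$. So~(i) and~(ii) hold with $K=CR^2$. Finally, a random $\xi$ is independent of $W$. We condition on $\xi$ and integrate these bounds.
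\end{proof}

\subsection{Lower bounds and a counterexample}\label{sec:ex}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Put $\mathbf\Pi_N=\bP_{2N}-\bP_N$ and $\chi(r)=\int_0^r\min\{y^\alpha,1\}\ud y$. We use the test functions
\[
\phi_N(\mathbf x)=\tfrac14\chi\bigl(\|\mathbf\Pi_N\mathbf x_T\|_{\bH_0}\bigr),\qquad\tilde\phi_N(\mathbf x)=\|\mathbf\Pi_N\mathbf x_T\|_{\bH_{-1/2}}.
\]
On a Hilbert space the gradient of $y\mapsto\chi(\|y\|)$ is $\min\{\|y\|^\alpha,1\}\,y/\|y\|$. It is bounded by $1$ and has $\alpha$-H\"older constant at most $3$. Hence $\|\phi_N\|_{1,\alpha}\le1$, and $\tilde\phi_N$ is $1$-Lipschitz on $\cC_{-1/2}$. Both functions are nonnegative and vanish at $X^N$. By conditioning on $\xi$ and Fatou's lemma, it suffices to bound $\E\phi_N(X^\infty)$ and $\E\tilde\phi_N(X^\infty)$ from below for deterministic $\xi$. By the scaling above we may assume the setting in Section~\ref{sec:set}.

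Let $S_N=\|\mathbf\Pi_NX_T\|_{\bH_0}$. The contributions of $\xi$ and $f$ to $S_N$ are $\preceq1/N$. The stochastic part has second moment
\[
\sum_{N<k\le2N}(k\pi)^{-2}\,\E\int_0^T\|b_se_k\|_H^2\ud s .
\]
By the Riemann--Lebesgue lemma, $\|b_se_k\|_H\to\|b_s\|_H$ as $k\to\infty$. Dominated convergence gives
\[
\lim_{N\to\infty}N\,\E S_N^2=\frac1{2\pi^2}\,\E\int_0^T\|b_s\|_H^2\ud s>0 .
\]
Moreover, $\E S_N^4\le CN^{-2}$ by Lemma~\ref{lem:cond}. The Paley--Zygmund inequality thus yields $c>0$ with $\P(S_N\ge cN^{-1/2})\ge c$ for all large $N$. Since $\chi(r)\ge r^{1+\alpha}/2$ for $r\le1$ and $\tilde\phi_N(X)\ge(2\pi N)^{-1/2}S_N$, both claims follow.
\end{proof}

We close by showing that Lipschitz continuity does not suffice for general operators $\bF$, even for additive noise and a linear test function.

\begin{proposition}\label{prop:counter}
Let $T=1$, $\xi=0$, $\bB(v,w)h=(0,h)$, and $\bF(v,w)=(0,\Theta(v)e_1)$, where
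\[
\Theta(v)=\sum_{j\ge1}j^{-1}\|(P_{2^{j+1}}-P_{2^j})v\|_H .
\]
Then $\bF$ is Lipschitz continuous from $\bH_0$ to every $\bH_r$. There is $c>0$ such that the first components $u^N$ of the solutions of~\eqref{eq:gal} satisfy, for all $N=2^J$ with $J\in\N$,
\[
\E\langle u^\infty_1,e_1\rangle-\E\langle u^N_1,e_1\rangle\ge\frac c{N^{1/2}\log N}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
By the Cauchy--Schwarz inequality, $\Theta$ is Lipschitz continuous on $H$. The drift does not act on the modes $k\ge2$. These modes of $u^\infty_s$ are thus independent centred Gaussian variables with variances $(k\pi)^{-2}\int_0^s\sin^2(k\pi r)\ud r$, which are at least $(k\pi)^{-2}/8$ for $s\ge1/2$. For $2\le k\le N$ they coincide with the modes of $u^N_s$. Since $\Theta$ does not depend on the first mode,
\[
\Theta(u^\infty_s)-\Theta(u^N_s)\ge J^{-1}\|(P_{2N}-P_N)u^\infty_s\|_H .
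\]
The first and second moments of the norm of a Gaussian vector are comparable. For $s\ge1/2$ the expectation of the right-hand side is therefore at least a constant times $J^{-1}N^{-1/2}$. The difference in the statement equals
\[
\int_0^1\frac{\sin(\pi(1-s))}\pi\,\E\bigl[\Theta(u^\infty_s)-\Theta(u^N_s)\bigr]\ud s ,
\]
and the claim follows.
\end{proof}

This example satisfies all assumptions of Theorem~1.1 in~\cite{JJW} except the twofold differentiability of $\bF$, with $\gamma=1$, $\rho=0$, and any $\beta\in(1/2,1]$ in the notation used there. The conclusion of that theorem would be the rate $1-$, whereas the weak rate here is at most $1/2$.

\begin{thebibliography}{99}

\bibitem{AJK} A.~Alfonsi, B.~Jourdain, and A.~Kohatsu-Higa. Pathwise optimal transport bounds between a one-dimensional diffusion and its Euler scheme. \emph{Ann. Appl. Probab.} 24 (2014).

\bibitem{BT} B.~Bercu and A.~Touati. Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18 (2008).

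\bibitem{Br} C.-E.~Br\'ehier. Influence of the regularity of the test functions for weak convergence in numerical discretization of SPDEs. arXiv:1709.09370.

\bibitem{BD} C.-E.~Br\'ehier and A.~Debussche. Kolmogorov equations and weak order analysis for SPDEs with nonlinear diffusion coefficient. \emph{J. Math. Pures Appl.} 119 (2018).

\bibitem{BHS} C.-E.~Br\'ehier, M.~Hairer, and A.~M.~Stuart. Weak error estimates for trajectories of SPDEs for spectral Galerkin discretization. arXiv:1602.04057.

\bibitem{BDG} O.~Butkovsky, K.~Dareiotis, and M.~Gerencs\'er. Optimal rate of convergence for approximations of SPDEs with non-regular drift. arXiv:2110.06148.

\bibitem{CDP} W.-K.~Chen, N.~Dafnis, and G.~Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280 (2015). arXiv:1306.2410.

\bibitem{CJL} S.~Cox, A.~Jentzen, and F.~Lindner. Weak convergence rates for temporal numerical approximations of the semilinear stochastic wave equation with multiplicative noise. \emph{Numer. Math.} 156 (2024), 2131--2177.

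\bibitem{CMT} A.~B.~Cruzeiro, P.~Malliavin, and A.~Thalmaier. Geometrization of Monte-Carlo numerical analysis of an elliptic operator: strong approximation. \emph{C. R. Math. Acad. Sci. Paris} 338 (2004).

\bibitem{CJLS} J.~Cui, D.~Jin, H.~Liu, and D.~Sheng. Quantitative asymptotic error analysis and Richardson extrapolation for exponential Euler approximations of stochastic wave equations. arXiv:2610.16896.

\bibitem{DZ} G.~Da~Prato and J.~Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Cambridge University Press, 1992.

\bibitem{Da} A.~M.~Davie. KMT theory applied to approximations of SDE. In \emph{Stochastic Analysis and Applications 2014}. Springer, 2014.

\bibitem{DGK} A.~Djurdjevac, M.~Gerencs\'er, and H.~Kremp. Higher order approximation of nonlinear SPDEs with additive space-time white noise. arXiv:2406.03058.

\bibitem{FP} N.~Fournier and J.~Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16 (2010).

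\bibitem{GIP} M.~Gubinelli, P.~Imkeller, and N.~Perkowski. Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} 3 (2015).

\bibitem{HM} P.~Harms and M.~S.~M\"uller. Weak convergence rates for stochastic evolution equations and applications to nonlinear stochastic wave, HJMM, stochastic Schr\"odinger and linearized stochastic Korteweg--de Vries equations. \emph{Z. Angew. Math. Phys.} 70 (2019). arXiv:1710.01273.

\bibitem{HJK} M.~Hefter, A.~Jentzen, and R.~Kurniawan. Weak convergence rates for numerical approximations of stochastic partial differential equations with nonlinear diffusion coefficients in UMD Banach spaces. arXiv:1612.03209.

\bibitem{JJW} L.~Jacobe de Naurois, A.~Jentzen, and T.~Welti. Weak convergence rates for spatial spectral Galerkin approximations of semilinear stochastic wave equations with multiplicative noise. arXiv:1508.05168.

\bibitem{JJW2} L.~Jacobe de Naurois, A.~Jentzen, and T.~Welti. Lower bounds for weak approximation errors for spatial spectral Galerkin approximations of stochastic wave equations. arXiv:1701.04351.

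\bibitem{Le} J.~Lehec. Short probabilistic proof of the Brascamp--Lieb and Barthe theorems. \emph{Canad. Math. Bull.} 57 (2014).

\bibitem{LH} A.-J.~Li and Q.~Huang. Continuous improved H\"older and reverse H\"older inequalities for Gaussian random vectors. arXiv:2611.22143.

\bibitem{Os} M.~Ossiander. A central limit theorem under metric entropy with $L_2$ bracketing. \emph{Ann. Probab.} 15 (1987).

\end{thebibliography}

\end{document}
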